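\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Tight Bounds for Near-Neighbor Preserving\\ Dimension Reduction of Doubling Subsets of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indyk and Naor showed that a Gaussian projection to $O(\log\lambda)$ dimensions preserves approximate nearest neighbors in every Euclidean set of doubling constant $\lambda$. For $\ell_1^d$, Emiris, Margonis and Psarros separated the near points from the far ones in dimension $(\log\lambda\cdot\log(1/\eps))^{\Theta(1/\eps)}/\zeta(\eps)$, for some function $\zeta$, with probability $\Omega(\eps)$ and after computing a net of the data.
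We obtain this guarantee with probability $1-\delta$ in dimension $O(\eps^{-2}\log(\lambda/\delta))$, by a data-oblivious map, and we prove a matching lower bound for constant $\delta$.
We then turn to their full definition of a near-neighbor preserving embedding, which also constrains large distances. For fixed small $\eps$ and $\delta$, the optimal dimension of an oblivious embedding is $\Theta(\log^2\lambda\cdot\log\log d)$; with a net, $O(\log^2\lambda)$ suffices.
For the original definition of Indyk and Naor, the optimal oblivious dimension is $(\log\lambda\cdot\log\log d)^{\Theta(1)}$. In particular, their theorem is false in $\ell_1$.
\end{abstract}

\section{Introduction}

High-dimensional data often has low intrinsic dimension, and one would like the cost of proximity search to reflect this. A convenient approach is to map the data and the queries to a space of few dimensions and to search there. Such a map may distort most distances. It only has to keep a near neighbor of the query close, and keep the far points away.

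We study this question for finite sets $P\subset\ell_1^d$ of doubling constant at most $\lambda$. Throughout, $\norm{\cdot}$ is the $\ell_1$ norm and $\log$ is base $2$. Two definitions have been proposed. In the first, we normalize the search radius to $1$.

\begin{definition}[Near-neighbor preserving embedding \cite{EMP19}]\label{def:near}
A random map $f:\ell_1^d\to\ell_1^k$ is \emph{near-neighbor preserving} for $P$, with distortion $D$ and failure probability $\delta$, if for every $\alpha\ge D$, every $q\in\ell_1^d$ and every $p^*\in P$ with $\norm{p^*-q}\le1$, with probability at least $1-\delta$,
\begin{itemize}\itemsep0em
\item $\norm{f(p^*)-f(q)}\le D$, and
\item $\forall p\in P:\ \norm{p-q}>D\alpha\implies\norm{f(p)-f(q)}>\alpha$.
\end{itemize}
\end{definition}

\begin{definition}[Nearest-neighbor preserving embedding \cite{IN07}]\label{def:nearest}
The map is \emph{nearest-neighbor preserving} for $P$, with distortion $D$ and failure probability $\delta$, if for every $c\ge1$ and $q\in\ell_1^d$ the following holds with probability at least $1-\delta$: whenever $f(p)$ is a $c$-approximate nearest neighbor of $f(q)$ in $f(P)$, the point $p$ is a $Dc$-approximate nearest neighbor of $q$ in $P$.
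\end{definition}

An embedding is \emph{oblivious} if one distribution, depending only on $d$, $\lambda$ and the accuracy parameters, works for every $P$. Without some such restriction Definition~\ref{def:nearest} is vacuous, since $f$ could solve the search problem itself.

\subparagraph{Previous work.}
All pairwise distances cannot be preserved in low dimension in $\ell_1$ \cite{BC05}, even for doubling sets \cite{LMN05}. Indyk \cite{I06} showed that a Cauchy projection preserves nearest neighbors among $n$ points in dimension $(\log n)^{O(1/\eps)}$, for fixed $\eps$. In $\ell_2$, Indyk and Naor \cite{IN07} satisfied Definition~\ref{def:nearest} obliviously with $D=1+\eps$ and $k=O(\eps^{-2}\log(2/\eps)\log(1/\delta)\log\lambda)$.

The closest work is that of Emiris, Margonis and Psarros \cite{EMP19}. Their theorems are stated for a single threshold: with probability $\Omega(\eps)$, the point $p^*$ lands within $1+3\eps$ of the image of $q$, and every point at distance more than $1+9\eps$ lands further away than that. Their main theorem moves the data to a $c$-approximate net, in time $\tilde O(dn^{1+1/\Omega(c)})$, and has
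\[ k=(\log\lambda\cdot\log(c/\eps))^{\Theta(1/\eps)}/\zeta(\eps), \]
for an unspecified function $\zeta$. An oblivious variant has $d$ in place of $c$. We know of no later improvement.

Embeddings of $\ell_1$ that are faithful on a bounded range of distances go back to Kushilevitz, Ostrovsky and Rabani \cite{KOR00}. Range and snowflake embeddings with dimension controlled by $\lambda$ appear in \cite{GK11,BG16}; they are built from partitions of the point set. Li, Woodruff and Yasuda \cite{LWY21} gave oblivious linear embeddings of $\ell_1$ subspaces, in dimension exponential in $1/(\eps\delta)$.

\subparagraph{Contribution.}
We give upper and lower bounds for all three guarantees.
\begin{enumerate}
\item \emph{One threshold.} Theorem~\ref{thm:threshold} obtains the conclusion of the main theorem of \cite{EMP19} with probability $1-\delta$, obliviously, and with
\[ k=O(\eps^{-2}\log(\lambda/\delta)). \]
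It also leaves a margin of $2\eps$ between near and far images. Theorem~\ref{thm:thresholdlb} shows that with this margin $\Omega(\eps^{-2}\log\lambda)$ dimensions are needed, even by data-dependent maps, when $\lambda\ge\eps^{-4}$.

\item \emph{Definition~\ref{def:near}.} For fixed $\eps$ and $\delta$, Theorem~\ref{thm:near} gives an oblivious embedding of distortion $1+\eps$ with
\[ k=O(\log^2\lambda\cdot\log\log d). \]
The dependence on $1/\eps$ and $1/\delta$ is polynomial. With a $c$-approximate net, $\log\log d$ becomes $\log\log c$. Theorem~\ref{thm:lb} shows that the oblivious bound is optimal, in both $\lambda$ and $d$, for small $\eps$ and $\delta$ and for $d\ge\log^3\lambda$.

\item \emph{Definition~\ref{def:nearest}.} Theorem~\ref{thm:nearest} gives an oblivious embedding with $k=(\log\lambda\cdot\log\log d/(\eps\delta))^{O(1/\delta)}$. Theorem~\ref{thm:lb} shows that $k=\Omega(\log\lambda\cdot\log\log d)$ is necessary. So no bound in terms of $\lambda$, $\eps$ and $\delta$ alone is possible.
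\end{enumerate}
The lower bounds hold for arbitrary non-linear maps. The first item is a short combination of known tools, and most of the novelty lies in the other two.

\subparagraph{Techniques.}
For one threshold we may replace the metric by its square root. The square root of $\ell_1$ is Hilbertian \cite{S38}, so Gaussian variables can replace Cauchy ones, and we can argue as in \cite{IN07}.

The two definitions require distances to grow linearly. For moderate distances we use parities of random coordinate cuts, a continuous form of the map of \cite{KOR00}. Chaining along doubly exponentially decreasing radii bounds the number of cuts that can separate a data point from a net; this is the source of $\log\log d$. Large distances are handled by the Gaussian map. To treat all radii at once, we use widely spaced and randomly shifted scales, as in \cite{LWY21}.

For the main lower bound, the Friedgut--Kalai--Naor theorem \cite{FKN02} shows that on a small Hamming cube each output coordinate essentially reads one input bit. We construct a doubling set that can prescribe about $\log\lambda\cdot\log\log d$ bits, so the embedding must spread its weight over more bits than that. A second factor $\log\lambda$ comes from the log-convexity of noise stability, which was used for hashing lower bounds in \cite{OWZ14}.

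\subparagraph{Algorithmic implications.}
The map of Theorem~\ref{thm:threshold} needs no net, and one draw serves every radius. A $c$-approximate nearest neighbor in its image is a $(1+O(\eps))c^2$-approximate one in $P$. The map can be sampled lazily by Brownian bridges. With unit-cost Gaussian samples, this takes $O(d(k+\log n))$ time and $O(dk)$ memory for each of $n$ points. Our other upper bounds concern the dimension only.

\subparagraph{Organization.}
Section~\ref{sec:prelim} lists the results we rely on, and Section~\ref{sec:conc} analyzes the two basic random maps. Section~\ref{sec:brown} treats one threshold. Section~\ref{sec:cuts} constructs the embeddings for the two definitions, and Section~\ref{sec:lb} proves the corresponding lower bounds. We end with open questions.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a large absolute constant that may change between occurrences. We assume $d\ge4$, and $\lambda\ge2$ is an integer.

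The \emph{doubling constant} of $P$ is the least number of balls of radius $r/2$, centered in $P$, that suffice to cover any ball of $P$ of any radius $r$. An \emph{$\eta$-cover} of $S$ is a subset of $S$ that has a point within distance $\eta$ of each point of $S$. By iterating the doubling property, any $S\subseteq P$ of diameter at most $\Delta$ has, for $0<\eta\le\Delta$, an $\eta$-cover of size at most
\begin{equation}\label{eq:cover}
\lambda^{2+\log(\Delta/\eta)}.
\end{equation}
A \emph{$c$-approximate $r$-net} is a $cr$-cover whose points are at distance at least $r$ from each other.

\begin{theorem}[{\cite[Lemma 2.1]{PV14}}]\label{thm:PV}
Let $A$ be a matrix with $k$ rows and independent standard Gaussian entries. Let $K$ be a set of vectors of Euclidean norm at most $\rho$, and let $w(K)=\EE\sup_{v\in K}|\langle\xi,v\rangle|$, with $\xi$ standard Gaussian. For $u>0$,
\[
\Pr\Big[\sup_{v\in K}\Big|\tfrac1k\norm{Av}-\sqrt{2/\pi}\,\norm{v}_2\Big|>\tfrac{4w(K)}{\sqrt k}+u\Big]\le2e^{-ku^2/(2\rho^2)}.
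\]
\end{theorem}

\begin{theorem}[\cite{CCGGP98}]\label{thm:part}
For $\Delta>0$, there is a random partition of $\R^m$ into countably many parts of Euclidean diameter at most $\Delta$ that separates any $u,v$ with probability at most $C\sqrt m\,\norm{u-v}_2/\Delta$.
\end{theorem}

To run the ball carving of \cite{CCGGP98} on all of $\R^m$, let balls of diameter $\Delta$ arrive by a Poisson process in space and time, and assign each point to the first ball that contains it.

\begin{theorem}[\cite{FKN02}]\label{thm:FKN}
Every $u:\{0,1\}^N\to\{0,1\}$ agrees with one of the functions $0$, $1$, $x_j$, $1-x_j$ on all but a fraction $C\sum_{|S|\ge2}\hat u(S)^2$ of the cube, where $\hat u(S)$ are its Fourier--Walsh coefficients.
\end{theorem}

\section{Concentration bounds for Brownian motions and cuts}\label{sec:conc}

Let $W_{ij}$ be independent two-sided standard Brownian motions. Define $B:\ell_1^d\to\ell_1^k$ by
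\[ B(x)_i=\frac{\sqrt{\pi/2}}{k}\sum_{j=1}^dW_{ij}(x_j). \]
The coordinates of $B(x)-B(y)$ are independent centered Gaussians of variance $\pi\norm{x-y}/(2k^2)$. Hence $\EE\norm{B(x)-B(y)}=\sqrt{\norm{x-y}}$.

\begin{lemma}\label{lem:brown}
Let $\eps,\delta\in(0,1/2]$ and $k\ge C\eps^{-2}\log(\lambda/\delta)$. Fix $q$ and $R>0$. With probability at least $1-\delta$, for all $p\in P$,
\begin{align*}
\norm{p-q}\le R&\implies\norm{B(p)-B(q)}\le(1+\eps)\sqrt R,\\
\norm{p-q}\ge R&\implies\norm{B(p)-B(q)}\ge(1-\eps)\sqrt R.
\end{align*}
\end{lemma}

\begin{proof}
By Brownian scaling we may take $R=1$. Let $\varphi(x)\in L_2(\R)^d$ consist of the signed indicators of the segments from $0$ to $x_j$. Then $\norm{\varphi(x)-\varphi(y)}_2^2=\norm{x-y}$. On the finite set $P\cup\{q\}$, the map $B$ is distributed as $\sqrt{\pi/2}\,A\varphi/k$, with $A$ as in Theorem~\ref{thm:PV}.

Let $S$ be the set of points of $P$ within distance $r$ of a fixed $y\in P\cup\{q\}$, and let $K=\varphi(S)-\varphi(y)$. By \eqref{eq:cover}, for $t\le1$ the set $K$ has a Euclidean $t\sqrt r$-cover of size at most $\lambda^{3+2\log(1/t)}$. Dudley's inequality gives $w(K)\le C\sqrt{r\log\lambda}$. So, with probability at least $1-2e^{-u^2}$,
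\begin{equation}\label{eq:dev}
\max_{p\in S}\Big|\norm{B(p)-B(y)}-\sqrt{\norm{p-y}}\Big|\le C\sqrt{r/k}\,\big(\sqrt{\log\lambda}+u\big).
\end{equation}
Let $a_0$ be a large absolute constant. Taking $y=q$, $r=4^{a_0}$ and $u^2=\ln(4/\delta)$ settles all points within distance $4^{a_0}$ of $q$, with failure probability $\delta/2$.

For an integer $a\ge a_0$, take a $1$-cover of $\{p\in P:4^a\le\norm{p-q}<4^{a+1}\}$ of size at most $\lambda^{2a+5}$, and let $y$ belong to it. Apply \eqref{eq:dev} with $r=1$ and $u^2=ak$. Except with probability $2e^{-ak}$, all $p\in P$ within distance $1$ of $y$ satisfy $\norm{B(p)-B(y)}\le C\sqrt a$.

The density of $B(y)-B(q)$ is at most $(k/(\pi2^a))^k$, and an $\ell_1$ ball of radius $t$ has volume at most $(2et/k)^k$. For $t=C\sqrt a+1$ and $a_0$ large, we get
\[ \Pr[\norm{B(y)-B(q)}\le t]\le(2t\,2^{-a})^k\le2^{-ak/2}. \]
Outside these two bad events, every $p$ covered by $y$ has $\norm{B(p)-B(q)}\ge1$. Their total probability is at most $\sum_{a\ge a_0}3\lambda^{2a+5}2^{-ak/2}\le\delta/2$.
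\end{proof}

The second map has a rate parameter $\nu>0$. Let $\Pi_1,\dots,\Pi_k$ be independent Poisson processes on $\{1,\dots,d\}\times\R$, of intensity $\nu/k$ on each line. We call their points \emph{cuts}. A cut $(j,t)$ \emph{separates} $x$ from $y$ if exactly one of $x_j,y_j$ exceeds $t$. Set $F(x)_i=1/\nu$ if an odd number of cuts of $\Pi_i$ separate $x$ from the origin, and $F(x)_i=0$ otherwise.

If $\norm{x-y}=s$, the total number of cuts separating $x$ from $y$ is Poisson with mean $\nu s$. This number is at least $\nu\norm{F(x)-F(y)}$, which is a binomial variable with mean
\begin{equation}\label{eq:mean}
\tfrac k2\big(1-e^{-2\nu s/k}\big)\in\big[\nu s(1-\nu s/k),\ \nu s\big].
\end{equation}

\begin{lemma}\label{lem:cuts}
Let $\eps,\delta\in(0,1/2]$, $\Lambda\ge4$ and $Q\subseteq P$. Assume that $d\le\Lambda$, or that distinct points of $Q$ are at distance at least $\eps/\Lambda$. Let
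\[ \nu\ge\frac{C\log(\lambda/\delta)}{\eps}\Big(\frac{\log(1/\eps)}{\eps}+\log\log\Lambda\Big),\qquad1\le r\le\frac{\eps k}{2\nu}. \]
Fix $q$, and fix $x$ with $\norm{x-q}\le r$. Each of the following has probability at least $1-\delta$:
\begin{enumerate}\itemsep0em
\item[(a)] $\norm{F(x)-F(q)}\le(1+\eps)r$;
\item[(b)] $\norm{F(p)-F(q)}\ge(1-15\eps)\norm{p-q}$ for all $p\in Q$ with $r\le\norm{p-q}<2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a Chernoff bound. For (b), let $S$ be the set of points in question. Put $m=\log(\lambda/\delta)$, $\eps_j=\eps^{2^j}$ and $J=1+\lceil\log\log(4\Lambda r)\rceil$, so that $\eps_{J-1}\le\eps/(2\Lambda r)$. For $1\le j\le J$, take an $\eps_jr$-cover $T_j$ of $S$ with $|T_j|\le\eps_j^{-3\log\lambda}$, by \eqref{eq:cover}. By \eqref{eq:mean} and a Chernoff bound, except with probability $|T_1|e^{-\eps^2\nu/4}\le\delta/2$,
\begin{equation}\label{eq:top}
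\forall y\in T_1:\quad\norm{F(y)-F(q)}\ge(1-2\eps)\norm{y-q}.
\end{equation}

For $1\le j<J$, link each point of $T_{j+1}$ to a point of $T_j$ within distance $\eps_jr$. The number of cuts separating the ends of such a link is Poisson with mean at most $\nu r\eps_j$.

It remains to pass from $T_J$ to $S$. If $Q$ is $\eps/\Lambda$-separated, then $T_J=S$. Otherwise $d\le\Lambda$. For $y\in T_J$, we then count the cuts $(l,t)$ with $|t-y_l|\le\eps_Jr$. These include every cut that separates $y$ from a point it covers. Their number is Poisson with mean $2d\nu r\eps_J\le\nu r\eps_{J-1}$, so we treat it as one more count of level $J-1$.

Level $j$ thus has at most $2|T_{j+1}|\le2\eps_j^{-6\log\lambda}$ counts. Let $t_j=e\nu r\sqrt{\eps_j}+20m$. A Poisson variable of mean $\mu$ is at least $t\ge\mu$ with probability at most $(e\mu/t)^t$. So a count of level $j$ reaches $t_j$ with probability at most $\eps_j^{t_j/2}\le\eps_j^{10m}$. The union bound over all levels is at most $\sum_j2\eps_j^{4m}\le\delta/2$.

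If no count reaches its bound, each $p\in S$ is joined to some $y\in T_1$ with $\norm{p-y}\le\eps r$ and
\[ \nu\norm{F(p)-F(y)}\le2\sum_{j<J}t_j\le4e\eps\nu r+40mJ\le12\eps\nu r. \]
The last step uses $J=O(r\log\log\Lambda)$. Together with \eqref{eq:top}, this gives (b).
\end{proof}

\section{Dimension reduction for one threshold}\label{sec:brown}

\begin{theorem}\label{thm:threshold}
For $\eps,\delta\in(0,1/2)$ there is an oblivious random map $f:\ell_1^d\to\ell_1^k$, with $k=O(\eps^{-2}\log(\lambda/\delta))$, such that for every $q$ and every $p^*\in P$ with $\norm{p^*-q}\le1$, with probability at least $1-\delta$,
\begin{equation}\label{eq:threshold}
\begin{aligned}
&\norm{f(p^*)-f(q)}\le1+\eps,\\
&\forall p\in P:\ \norm{p-q}>1+9\eps\implies\norm{f(p)-f(q)}>1+3\eps.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:brown} for $R=1$ and for $R=1+9\eps$, with accuracy $\eps'=\eps/C$ and failure probability $\delta/2$. Take $f=\frac{1+\eps}{1+\eps'}B$. The first inequality is immediate. The second follows from $(1+\eps)^2(1+9\eps)\ge(1+3\eps)^2+5\eps$.
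\end{proof}

The matching lower bound adapts the encoding argument of Larsen and Nelson \cite{LN17}, with randomized rounding in the spirit of Alon and Klartag \cite{AK17}.

\begin{theorem}\label{thm:thresholdlb}
Let $\eps$ be sufficiently small, $\lambda\ge\eps^{-4}$, and $d$ sufficiently large. There is a set $P\subset\ell_1^d$ of $\lambda$ points for which \eqref{eq:threshold} with probability $1/2$ requires $k=\Omega(\eps^{-2}\log\lambda)$. This holds even if $f$ depends on $P$ and the data are embedded by a separate map $h$.
\end{theorem}

\begin{proof}
Write $n=\lambda$, and let $s$ be the largest odd integer at most $1/(200\eps^2)$. In $L_1$ of the uniform measure on $\{-1,1\}^n$, let $p_i(x)=x_i$. For each $s$-element set $S$, let $q_S(x)=\operatorname{sign}\sum_{i\in S}x_i$. The distance from $p_i$ to $q_S$ is $1$ if $i\notin S$. If $i\in S$, it is $1-\beta$, where $\beta=\EE|x_1+\dots+x_s|/s\ge1/\sqrt{2s}\ge10\eps$ by Khintchine's inequality. Rescale so that the smaller distance is $1$. The larger one then exceeds $1+9\eps$.

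Fix an outcome $(h,f)$ that succeeds for at least half of the pairs $(q_S,p_i)$ with $i\in S$. For at least a quarter of the sets $S$, the distance $\norm{h(p_i)-f(q_S)}$ is then at most $1+\eps$ for at least $s/4$ indices $i\in S$, and exceeds $1+3\eps$ for all $i\notin S$. A fraction at least $1/(4n)$ of all sets have this property and also have $f(q_S)$ within distance $2$ of one common point $h(p_{i_0})$. We keep only these sets.

Write $k=\kappa\eps^{-2}\ln(4n)$, and assume $\kappa\le1$. Put $w=\sqrt\kappa/k$. Round vectors by $[v]=\lfloor v/w+\tau\rfloor\in\mathbb Z^k$, with $\tau$ uniform in $[0,1)^k$. The variables $w|[u]_j-[v]_j|$ are independent, have means $|u_j-v_j|$, and each lies in an interval of length $w$. By Hoeffding's inequality, $w\norm{[u]-[v]}$ differs from $\norm{u-v}$ by $\eps$ or more with probability at most $2(4n)^{-2}$. So some $\tau$ makes all $n$ errors smaller than $\eps$ for at least half of the kept sets.

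For each of these sets, $[f(q_S)]$ determines the set of all $i$ with $w\norm{[h(p_i)]-[f(q_S)]}\le1+2\eps$. This is a subset of $S$ of size at least $s/4$. A fixed such subset lies in at most a fraction $(s/n)^{s/4}\le n^{-s/8}$ of all sets. Moreover, $[f(q_S)]$ is within distance $3k/\sqrt\kappa$ of $[h(p_{i_0})]$, so it takes at most $(8e/\sqrt\kappa)^k$ values. Therefore
\[ (8e/\sqrt\kappa)^k\,n^{-s/8}\ge1/(8n). \]
This gives $\kappa\ln(8e/\sqrt\kappa)=\Omega(1)$, and hence $\kappa=\Omega(1)$.
\end{proof}

\section{Dimension reduction based on random cuts}\label{sec:cuts}

The map $F$ is bounded, so it cannot handle very distant points. Definition~\ref{def:near} allows such points to be expanded arbitrarily, and two more coordinates suffice for them.

\begin{lemma}\label{lem:far}
Let $\delta\in(0,1/2]$ and $L=C\delta^{-2}\log(\lambda/\delta)$. There is an oblivious random map $G:\ell_1^d\to\ell_1^2$ with the following property. If $\norm{x-q}\le2$, then with probability at least $1-4\delta$ we have $G(x)=G(q)$, and $\norm{G(p)-G(q)}\ge\norm{p-q}$ for all $p\in P$ with $\norm{p-q}\ge L$.
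\end{lemma}

\begin{proof}
Take $B$ with $m=O(\log(\lambda/\delta))$ coordinates, as in Lemma~\ref{lem:brown} with accuracy $1/2$. Partition $\R^m$ independently by Theorem~\ref{thm:part}, with $\Delta=\frac13\sqrt{L/m}$. Let $\sigma(y)\in\mathbb N$ be the index of the part containing $B(y)$.

With probability at least $1-\delta$, all $p\in P$ with $\norm{p-q}\ge L$ satisfy $\norm{B(p)-B(q)}_2\ge\frac12\sqrt{L/m}$, and hence $\sigma(p)\ne\sigma(q)$. Since $\EE\norm{B(x)-B(q)}_2\le\sqrt{\pi/m}$, we also have $\Pr[\sigma(x)\ne\sigma(q)]=O(\sqrt{m/L})\le\delta$.

Let $z(y)=1+\lfloor\delta\norm y+u\rfloor$, with $u$ uniform in $[0,1)$. Then $z(x)=z(q)$ with probability at least $1-2\delta$, and $\norm y<z(y)/\delta$ always. Define
\[ G(y)=\frac{2z(y)^2}{\delta}\,\big(1,\sigma(y)\big). \]
Suppose $\sigma(p)\ne\sigma(q)$, and let $z$ be the larger of $z(p),z(q)$. If $z(p)\ne z(q)$, the first coordinates of $G(p)$ and $G(q)$ differ by at least $2z/\delta$. Otherwise the second coordinates do. Finally, $2z/\delta\ge\norm p+\norm q\ge\norm{p-q}$.
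\end{proof}

\begin{theorem}\label{thm:near}
Let $\eps,\delta\in(0,1/2)$ and $\Lambda\ge4$. There is an oblivious random map $f:\ell_1^d\to\ell_1^k$, with
\[ k=O\Big(\frac{\log^2(\lambda/\delta)}{\eps^2\delta^2}\Big(\frac{\log(1/\eps)}{\eps}+\log\log\Lambda\Big)\Big), \]
such that the following holds. Let $h=f$ if $d\le\Lambda$. Otherwise let $h=f\circ g$, where $g$ sends each point of $P$ to a point covering it in a $\Lambda$-approximate $\eps/(C\Lambda)$-net. For every $q$ and every $p^*\in P$ with $\norm{p^*-q}\le1$, with probability at least $1-\delta$,
\begin{align*}
&\norm{h(p^*)-f(q)}\le1+\eps,\\
&\forall p\in P:\ \norm{p-q}\ge1+\eps\implies\norm{h(p)-f(q)}\ge\norm{p-q}.
\end{align*}
In particular, $\Lambda=d$ gives an oblivious near-neighbor preserving embedding with distortion $1+\eps$ and failure probability $\delta$.
\end{theorem}

\begin{proof}
It suffices to obtain errors $O(\eps)$ and $O(\delta)$ for small $\eps$, using an $\eps/\Lambda$-net. Let $g$ be the identity if $d\le\Lambda$, and put $Q=g(P)$. In both cases $\norm{g(p)-p}\le\eps$, and $Q$ satisfies the hypothesis of Lemma~\ref{lem:cuts}.

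Take $L$ and $G$ from Lemma~\ref{lem:far}. Take $\nu$ from Lemma~\ref{lem:cuts}, for failure probability $\delta/(2+\log L)$. Give $F$ exactly $\lceil2\nu L/\eps\rceil$ coordinates, which is within the stated bound, and set $f=(F,G)/(1-16\eps)$.

Apply Lemma~\ref{lem:far} and Lemma~\ref{lem:cuts}(a) to $x=g(p^*)$, the latter with $r=1+\eps$. Apply Lemma~\ref{lem:cuts}(b) to every power of two $r\in[1,L]$. All of these succeed with probability at least $1-5\delta$, and then $\norm{h(p^*)-f(q)}\le1+O(\eps)$. If $\norm{p-q}\ge1+\eps$, then $\norm{g(p)-q}\ge\max\{1,(1-\eps)\norm{p-q}\}$. The required lower bound comes from $F$ when $\norm{g(p)-q}<L$, and from $G$ otherwise.
\end{proof}

Definition~\ref{def:nearest} provides no radius in advance. We therefore superimpose copies of $F$ at infinitely many scales.

\begin{theorem}\label{thm:nearest}
For $\eps,\delta\in(0,1/2)$ there is an oblivious nearest-neighbor preserving embedding of $\ell_1^d$ with distortion $1+\eps$, failure probability $\delta$, and $k=(\log\lambda\cdot\log\log d/(\eps\delta))^{O(1/\delta)}$.
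\end{theorem}

\begin{proof}
Again it suffices to obtain errors $O(\eps)$ and $O(\delta)$. Let $p^*$ be a nearest neighbor of $q$, at distance $r$.

\emph{A coarse map.} Take $B$ with $m=O(\log(\lambda/\delta))$ coordinates, for accuracy $1/2$. Let $\gamma$ be an independent two-sided $\frac12$-stable subordinator. This is a strictly increasing process whose increment over an interval of length $s$ is distributed as $s^2/\xi^2$, with $\xi$ standard Gaussian. Put $\Gamma(x)_i=\gamma(B(x)_i)$ and $A=4m^3/\delta^4$. For any fixed $t>0$, with probability $1-O(\delta)$,
\begin{equation}\label{eq:coarse}
\norm{\Gamma(p^*)-\Gamma(q)}\le Ar,\qquad\forall p\in P:\ \norm{p-q}\ge t\implies\norm{\Gamma(p)-\Gamma(q)}\ge t/A.
\end{equation}
For the first bound, use $\norm{B(p^*)-B(q)}\le\sqrt r/\delta$, by Markov's inequality, and $\Pr[|\xi|<\delta/m]\le\delta/m$. For the second, Lemma~\ref{lem:brown} shows that each such $B(p)$ differs from $B(q)$ by at least $s=\sqrt t/(2m)$ in some coordinate. Consider the $2m$ intervals of length $s$ that have some $B(q)_i$ as an endpoint. Except with probability $2\delta$, the process $\gamma$ grows by at least $s^2\delta/m$ on each of them. Monotonicity of $\gamma$ gives the claim.

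\emph{A fine map.} Take $\nu$ from Lemma~\ref{lem:cuts}, with $\Lambda=d$ and failure probability $\delta/(1+\log(A^2/\eps))$. Let $K=(\nu/(\eps^2\delta))^{1/\delta}$ and $s_\ell=K^{\ell+u}$, with $u$ uniform in $[0,1)$. Let $F_\ell$ be independent copies of $F$ with $k'=\lceil2\nu K/\eps\rceil$ coordinates, and set
\[ \Phi(x)=\sum_{\ell\in\mathbb Z}s_\ell F_\ell(x/s_\ell). \]
By the Borel--Cantelli lemma, almost surely the terms with large $\ell$ vanish on any given bounded set, so the sum converges.

The coordinates of term $\ell$ lie in $\{0,s_\ell/\nu\}$, and $K\ge1+1/\eps$. In each coordinate, consider the highest term that distinguishes $x$ from $y$. This shows that $\norm{\Phi(x)-\Phi(y)}$ is at least $1-\eps$ times the distance in any single term. Every positive radius lies in some $[s_\ell,Ks_\ell]$, where Lemma~\ref{lem:cuts}(b) applies to term $\ell$. So for fixed $t>0$, with probability at least $1-\delta$,
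\begin{equation}\label{eq:fine}
\forall p\in P:\ t\le\norm{p-q}<A^2t/\eps\implies\norm{\Phi(p)-\Phi(q)}\ge(1-16\eps)t.
\end{equation}

Suppose $r>0$. With probability $1-\delta$ over $u$, some $\ell$ satisfies $s_\ell/\eps^2\le r\le\delta s_{\ell+1}/\nu$. The terms above $\ell$ distinguish $p^*$ from $q$ with probability at most $\sum_{j>\ell}\nu r/s_j\le2\delta$. The terms below $\ell$ contribute at most $2k's_{\ell-1}/\nu\le6\eps r$. Term $\ell$ contributes at most $(1+\eps)r$ with probability at least $1-\delta$, by Lemma~\ref{lem:cuts}(a).

\emph{The embedding.} Let $f=(\Phi,\eps\Gamma/A)$ and $t=(1+C\eps)cr$. Use \eqref{eq:fine}, and use \eqref{eq:coarse} with $A^2t/\eps$ in place of $t$. With probability $1-O(\delta)$, we have $\norm{f(p^*)-f(q)}\le(1+8\eps)r$, while every $p$ with $\norm{p-q}\ge t$ has
\[ \norm{f(p)-f(q)}\ge(1-16\eps)t>c(1+8\eps)r. \]
This is the required property. If $r=0$, it is enough that $\Gamma$ is almost surely injective on $P$.
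\end{proof}

\section{Lower bounds for oblivious embeddings}\label{sec:lb}

In this section $\eps$ is a small absolute constant, and the constants hidden in $O(\cdot)$ do not depend on it. We first build a doubling set that can prescribe many bits.

\begin{lemma}\label{lem:gadget}
Let $M,T\ge1$ be integers, $b=2^{2^T}$ and $N=M(T+4)b$. There are a set $Z\subseteq\{0,1\}^N$ and $MT$ disjoint sets of $b$ coordinates each, called \emph{regions}, such that:
\begin{enumerate}\itemsep0em
\item[(a)] any assignment of bits to at most one coordinate per region extends to a point of $Z$;
\item[(b)] any subset of $Z$, together with one further point of $\ell_1^N$, has doubling constant at most $2^{14M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $M=1$. The points are indexed by words with $2^T-1$ digits from a four-letter alphabet. For position $\ell\ge1$, reserve four blocks of $b2^{-\ell}$ coordinates, and fill with ones the block named by the digit. This uses at most $4b$ coordinates. For $t=1,\dots,T$, divide region $t$ into $2^{2^t}$ equal blocks. The digits in positions $2^{t-1}\le\ell<2^t$ name one of these blocks, which is filled with ones. All other coordinates are zero. The blocks in different regions can be chosen independently, which gives (a).

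Suppose two words first differ at position $\ell$. Their distance is at least $2b2^{-\ell}$, and at most
\[ \sum_{j\ge\ell}2b2^{-j}+\sum_{t:\,2^t>\ell}2b2^{-2^t}\le6b2^{-\ell}. \]
Consider a ball of radius $\rho$ in this set, and let $\ell\ge1$ be least with $2b2^{-\ell}\le\rho$. The words in the ball agree before position $\ell$. Fixing the next five digits splits the ball into at most $2^{10}$ sets of diameter at most $\rho/8$.

For general $M$, let $Z$ be the product of $M$ copies; (a) is inherited. Classify the points $z$ of a ball with center $y\in Z$ and radius $\rho$ by the integers $e_i=\lceil M\norm{z^i-y^i}/\rho\rceil$, where $z^i$ is the $i$th factor of $z$. As $\sum e_i\le2M$, there are at most $8^M$ classes. In each class, split the $i$th factor as above, with radius $e_i\rho/M$. This divides the ball into at most $2^{13M}$ sets of diameter at most $\rho/4$.

A ball of radius $\rho$ with an arbitrary center meets $Z$ within a ball of radius $2\rho$ centered in $Z$. That intersection therefore splits into at most $2^{13M}$ sets of diameter at most $\rho/2$, which gives (b).
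\end{proof}

Give the cube $\{0,1\}^N$ edge length $4(1-\eps)/N$. We use three notions.
\begin{itemize}\itemsep0em
\item A \emph{close pair} $(x,y)$ has $x$ uniform, and $y$ obtained by resampling each bit of $x$ with probability $1/2$.
\item A point $p$ is \emph{remote} from $q$ if $\norm{p-q}\ge2-3\eps$.
\item A \emph{random copy} $Z'$ of $Z$ is obtained by permuting the coordinates uniformly at random and then adding a uniform vector modulo $2$.
\end{itemize}
We assume that $T$ is large in terms of $\eps$. Then a close pair has distance at most $1$ with probability at least $1-\eps$. Also, two uniform points that agree on at most $MT$ given coordinates, and are independent elsewhere, are remote with probability at least $1-\eps$.

If $x,y$ are independent and uniform, and $z$ copies each bit from a random one of them, then $(x,z)$ and $(y,z)$ are close pairs. We call $z$ a \emph{random midpoint}.

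For real $\phi$ on the cube, define
\[ \Delta(\phi)=2\,\EE_{\rm close}|\phi(x)-\phi(y)|-\EE_{\rm independent}|\phi(x)-\phi(y)|. \]

\begin{lemma}\label{lem:onebit}
For every $\phi:\{0,1\}^N\to\R$ there is a function $\psi(x)=a'+ax_j$ with $\EE|\phi-\psi|\le C\Delta(\phi)$.
\end{lemma}

\begin{proof}
Let $u_t$ be the indicator of $\{\phi>t\}$, so that $\Delta(\phi)=\int\Delta(u_t)\,dt$. For Boolean $u$, the Fourier expansion gives
\[ \Delta(u)=\sum_{S\ne\emptyset}\big(2-2^{2-|S|}\big)\hat u(S)^2\ge\sum_{|S|\ge2}\hat u(S)^2. \]
By Theorem~\ref{thm:FKN}, each $u_t$ has an approximation $v_t$, which is a constant or a literal, with error at most $C\Delta(u_t)$. Whenever this error is at least $1/8$, replace $v_t$ by the better of the two constants. This multiplies the error by at most $4$.

If $v_s$ and $v_t$ are still literals and $s<t$, then $u_t\le u_s$ gives $\Pr[v_t=1,v_s=0]<1/4$. This forces them to be the same literal. So $\psi=\min\phi+\int_{\min\phi}^{\max\phi}v_t\,dt$ has the required form, and integrating the errors proves the bound.
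\end{proof}

Put $\eta=1/(MT)$ and $\Psi(v)=\sum_{i=1}^k\big(\sqrt{v_i^2+\eta^2}-\eta\big)$. Then
\begin{equation}\label{eq:Psi}
\Psi(v+v')\le\Psi(v)+\norm{v'},\qquad\norm v-k\eta\le\Psi(v)\le\norm v_2^2/(2\eta).
\end{equation}
The next lemma says that a good embedding moves a close pair by many small amounts.

\begin{lemma}\label{lem:spread}
Let $f$ be a fixed map from the cube to $\ell_1^k$, and let $\theta\ge\eps$. Suppose that each of the following has probability at least $1-\theta$:
\begin{enumerate}\itemsep0em
\item[(i)] a close pair satisfies $\norm{f(x)-f(y)}\le1+\theta$;
\item[(ii)] for uniform $q$ and an independent random copy $Z'$, all $p\in Z'$ remote from $q$ satisfy $\norm{f(p)-f(q)}\ge2-\theta$.
\end{enumerate}
Then $\EE_{\rm close}\min\{1,\Psi(f(x)-f(y))\}=O(\theta)$. If $\theta\le1/C$, then also $k>MT/2$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is small. By using a random midpoint, we see that independent points have images within distance $3$ with probability at least $1-2\theta$. So for some $y_0$, all but a fraction $2\theta$ of the images lie within $3$ of $f(y_0)$. Replace the other images by $f(y_0)$, and call the result $\tilde f$. Its image has diameter at most $6$, so
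\begin{equation}\label{eq:close}
\EE_{\rm close}\norm{\tilde f(x)-\tilde f(y)}\le1+O(\theta).
\end{equation}

Let $J$ be any fixed set of at most $MT/2$ coordinates. Let $J'$ consist of those $j\in J$ that lie in a region of $Z'$ containing no other element of $J$. The regions cover at least a fifth of the coordinates, and each covers at most a fraction $1/(MT)$. Hence $\Pr[j\in J']\ge1/10$ for each $j\in J$.

By Lemma~\ref{lem:gadget}(a), we can choose $p\in Z'$ that agrees with $q$ on $J'$. We let the choice of the underlying point of $Z$ depend only on the permutation and on the bits of $q$ and of the shift in $J'$. Given the permutation, $p$ and $q$ are then uniform, equal on $J'$, and independent elsewhere. They are remote with probability at least $1-\eps$, so (ii) gives
\begin{equation}\label{eq:forced}
\EE\norm{\tilde f(p)-\tilde f(q)}\ge2-O(\theta).
\end{equation}

For $J=\emptyset$, the points $p,q$ are independent. Thus \eqref{eq:close} and \eqref{eq:forced} imply $\sum_i\Delta(\tilde f_i)=O(\theta)$. Lemma~\ref{lem:onebit} provides a map $\psi$ with $\psi_i(x)=a_i'+a_ix_{j(i)}$ and $\EE\norm{\tilde f-\psi}=O(\theta)$. A close pair differs in each bit with probability $1/4$, so \eqref{eq:close} gives $\sum_i|a_i|\le4+O(\theta)$.

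Let $I$ index the $\lfloor MT/2\rfloor$ largest values $|a_i|$, or all of them if there are fewer. Apply \eqref{eq:forced} to $J=\{j(i):i\in I\}$. Since $p$ and $q$ are each uniform, we may replace $\tilde f$ by $\psi$ at a cost of $O(\theta)$, and obtain
\[ 2-O(\theta)\le\frac12\sum_i|a_i|\Pr[j(i)\notin J']\le\frac12\sum_i|a_i|-\frac1{20}\sum_{i\in I}|a_i|. \]
It follows that $\sum_{i\in I}|a_i|=O(\theta)$ and $\sum_i|a_i|\ge4-O(\theta)$. For small $\theta$, the set $I$ cannot contain every index, so $k>MT/2$.

It also follows that $|a_i|=O(\theta\eta)$ for $i\notin I$. By \eqref{eq:Psi},
\[ \EE_{\rm close}\Psi(\tilde f(x)-\tilde f(y))\le2\,\EE\norm{\tilde f-\psi}+\sum_{i\in I}|a_i|+\sum_{i\notin I}\frac{a_i^2}{2\eta}=O(\theta). \]
Finally, $f$ and $\tilde f$ agree at both points with probability at least $1-4\theta$.
\end{proof}

\begin{theorem}\label{thm:lb}
There are absolute constants $\eps>0$ and $\lambda_0$ such that the following holds for $\lambda\ge\lambda_0$ and $d\ge\log^3\lambda$. Let $f:\ell_1^d\to\ell_1^k$ be an oblivious embedding for doubling constant $\lambda$, with distortion $1+\eps$ and failure probability $\eps$.
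\begin{enumerate}\itemsep0em
\item[(a)] If $f$ is near-neighbor preserving, then $k=\Omega(\log^2\lambda\cdot\log\log d)$.
\item[(b)] If $f$ is nearest-neighbor preserving, then $k=\Omega(\log\lambda\cdot\log\log d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r=\lfloor\log\lambda\rfloor$ and $M=\lfloor r/14\rfloor$. Let $T$ be largest with $rN\le d$. Since $d/(rM)\ge d^{1/3}$, we have $T\ge\log\log d-O(1)$. We choose $\lambda_0$ after $\eps$, so both $r$ and $T$ are as large as needed.

\emph{Part (a).} Place the product of $r$ cubes in $\ell_1^d$. Let $x_0,x_1,\ldots$ be the random walk that starts at a uniform point and, at each step, picks a random factor and resamples each of its bits with probability $1/2$. Its transition operator $\mathcal T$ is an average of noise operators, so it is self-adjoint with spectrum in $[0,1]$.

Fix all factors but one. In the remaining cube, apply Definition~\ref{def:near} to $P=\{y\}$ with query $x$, for a close pair $(x,y)$. Apply it also to $P=\{q\}\cup Z'$ with query $q$ and $\alpha=2-6\eps$. The second set is admissible by Lemma~\ref{lem:gadget}(b), and remote points are further than $(1+\eps)\alpha$. So each outcome of $f$ satisfies the hypotheses of Lemma~\ref{lem:spread} with some $\theta(f)$, where $\EE\,\theta(f)\le9\eps$. Averaging over $f$ and over the cubes gives
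\begin{equation}\label{eq:step}
\EE\min\{1,\Psi(f(x_0)-f(x_1))\}=O(\eps).
\end{equation}

Now let $\alpha=r/16$. In $r$ steps, the walk picks at least $r/4$ distinct factors, except with probability $2^r4^{-r}$. The bits of these factors are flipped independently, each with probability at least $1/4$. By a Chernoff bound, $\norm{x_r-x_0}>(1+\eps)\alpha$ except with total probability $2^{1-r}$.

Given $f$, call a point $x$ \emph{exposed} if, with probability at least $1/(\lambda-1)$, an $r$-step walk from $x$ ends at a point $y$ with
\[ \norm{y-x}>(1+\eps)\alpha\quad\text{and}\quad\norm{f(y)-f(x)}\le\alpha. \]
Let $P$ consist of $x_0$ and the ends of $\lambda-1$ independent walks from it. This set has doubling constant at most $\lambda$. If $x_0$ is exposed, the embedding fails on the query $x_0$ with conditional probability at least $1-1/e$. Hence $\Pr[x_0\text{ is exposed}]\le2\eps$.

Let $\chi$ be the indicator of not being exposed, and set
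\[ \zeta_t=\EE\big[\chi(x_0)\chi(x_t)\,e^{-\Psi(f(x_0)-f(x_t))}\big]. \]
By \eqref{eq:step}, $\zeta_1\ge1-O(\eps)$. The function $s\mapsto\exp(\eta-\sqrt{s+\eta^2})$ is completely monotone. So $e^{-\Psi(u-v)}$ is a product of mixtures of Gaussian kernels, and equals $\langle\omega(u),\omega(v)\rangle$ for some unit vectors $\omega(u)$ in a Hilbert space.

Thus $\zeta_t=\EE_f\langle V,\mathcal T^tV\rangle$, where $V(x)=\chi(x)\,\omega(f(x))$ has $L_2$ norm at most $1$. By the spectral theorem, there is a random variable $\Theta\in[0,1]$ with $\zeta_t=\EE\,\Theta^t$ for all $t\ge1$. Jensen's inequality gives
\[ \zeta_r\ge\zeta_1^r\ge e^{-O(\eps r)}. \]
Suppose that $k\le MTr/32$. By \eqref{eq:Psi}, $\norm v>\alpha$ then implies $\Psi(v)\ge r/32$. Therefore
\[ \zeta_r\le2^{1-r}+\frac1{\lambda-1}+e^{-r/32}. \]
For small $\eps$ and large $r$, these two bounds contradict each other. So $k>MTr/32$.

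\emph{Part (b).} Definition~\ref{def:nearest} does not fix a scale for $f$, so we must find one. Work in a single cube, and write $Y(x,y)=\norm{f(x)-f(y)}$ and $c=2-6\eps$. Let $q,q'$ be independent uniform points, $z$ a random midpoint, and $Z'$ an independent random copy.

Apply the definition to three instances: $P=\{z,q'\}$ with query $q$; $P=\{z,q\}$ with query $q'$; and $P=\{z\}\cup\{p\in Z':p\text{ is remote from }q\}$ with query $q$. With probability $1-O(\eps)$, the point $z$ is the only $(1+\eps)c$-approximate nearest neighbor in each instance. Hence we can fix $f$ so that, with probability $1-O(\eps)$,
\[ Y(q,q')>c\max\{Y(q,z),Y(q',z)\},\qquad Y(q,p)>c\,Y(q,z)\ \text{ for all remote }p\in Z'. \]
The first inequality and the triangle inequality give $Y(q,z)=(\frac12\pm O(\eps))Y(q,q')>0$.

The image in $Z'$ of a fixed point of $Z$ is an independent uniform point $q''$. So the second inequality gives $Y(q,q'')\ge(1-O(\eps))Y(q,q')$ with probability $1-O(\eps)$. By symmetry, the ratio of these two distances is $1\pm O(\eps)$ with probability $1-O(\eps)$. Using this twice, we get $Y(q,q')=(1\pm O(\eps))Y(q'',q''')$ with probability $1-O(\eps)$, for four independent points.

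Fix $q'',q'''$ with $Y(q'',q''')>0$ for which this probability bound still holds. The map $2f/Y(q'',q''')$ satisfies the hypotheses of Lemma~\ref{lem:spread} with $\theta=O(\eps)$. Hence $k>MT/2$.
\end{proof}

\section{Conclusion}

At a single threshold, doubling subsets of $\ell_1$ behave like Euclidean ones, and $\Theta(\eps^{-2}\log\lambda)$ dimensions are necessary and sufficient. Once distances must grow linearly, an oblivious embedding has to pay for the ambient dimension. For near-neighbor preserving embeddings, Theorems~\ref{thm:near} and~\ref{thm:lb} determine the cost to be $\Theta(\log^2\lambda\cdot\log\log d)$.

Several questions remain. Theorem~\ref{thm:lb} needs distortion and success probability close to $1$; it says nothing about large distortion, or about success probability $\Omega(\eps)$. We do not claim that the dependence on $\eps$ and $\delta$ in Theorem~\ref{thm:near} is optimal, nor that $\log^2\lambda$ is necessary when a net may be used. For nearest-neighbor preserving embeddings, our bounds match only up to the exponent.

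\end{document}
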